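\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\SetArgSty{textrm}
\renewcommand{\algorithmcfname}{Mechanism}
\usepackage{natbib}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cost}{\mathrm{cost}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\sumv}{\mathrm{sum}}
\newcommand{\maxv}{\mathrm{max}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{\bf Tight Bounds for Distributed Agent-Constrained\\ Facility Location with Any Number of Facilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

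\allowdisplaybreaks
\maketitle

\begin{abstract}
We consider agents with private positions on a line who are divided into $m$ groups. Every group nominates the position of one of its members, and $k$ of the nominations receive a facility. An agent pays either her total distance to the facilities (sum-variant) or her distance to the farthest one (max-variant). For $k\geq 3$, Deligkas, Kanellopoulos and Voudouris (2026) placed the best social-cost approximation ratio of deterministic strategyproof mechanisms in $[3-2/k,\,3+2/k]$ and $[2k,\,2(k+1)]$, respectively, and asked whether randomization helps. We close both gaps with a single mechanism, whose ratios are $3-2/k$ and $2k$. We further determine the best deterministic strategyproof ratio for every pair $m\geq k\geq 2$, by proving that a mechanism based on order statistics is always optimal. Finally, we show that the best ratios of randomized strategyproof mechanisms are exactly $2-1/k$ and $k+1/2$, for every $k\geq 2$.
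\end{abstract}

\section{Introduction}\label{sec:intro}
Four villages share a valley road, and you chair their joint council. There is money for a clinic, a library and a sports hall. By custom, each village proposes a site next to the home of one of its residents, and the council approves three of the four proposals. You would like to keep the journeys short, and you would also like nobody to gain by lying about where they live. It seems only fair that each village should propose the home of its median resident. Yet you are about to turn one village down, and the proposals had better anticipate this. As it turns out, a best possible rule has every village propose the home two thirds of the way up its list of residents, after which the council rejects the proposal that is farthest up the road.

This is a {\em truthful facility location problem}~\citep{PT13,survey} with three particular features. First, the facilities offer different services, so an agent cares about all of them. Her cost is the sum of her distances to them in the {\em sum-variant}, and the largest of these distances in the {\em max-variant}. Second, the problem is {\em agent-constrained}: the available sites are the reported positions, and each can be used once. Third, it is {\em distributed}: the final decision is based only on one representative location per group.

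The combination of these features was introduced by \citet{DKV26}, who settled the case of deterministic mechanisms for two facilities. For three or more facilities they left a gap in each variant, and they posed the power of randomization as an open question. We resolve these problems.

\subsection{Our Contribution}
Let $k$ be the number of facilities and $m\geq k$ the number of groups. Table~\ref{tab:overview} compares our bounds with the previous ones. We have three sets of results.

First, for every $k\geq 3$, we give one deterministic strategyproof mechanism with approximation ratio $3-2/k$ in the sum-variant and $2k$ in the max-variant (Section~\ref{sec:deterministic}). This improves the upper bounds $3+2/k$ and $2(k+1)$ of \citet{DKV26} and meets their lower bounds. Those lower bounds do not rely on incentives, so for $k\geq 3$ strategyproofness costs nothing in the worst case.

Second, we determine the best ratio of deterministic strategyproof mechanisms for {\em each} pair $m\geq k\geq 2$ (Section~\ref{sec:every-m}). In the max-variant it is
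\[
\frac{m}{\lfloor (m-k)/2\rfloor+1}+\frac{m}{\lceil (m-k)/2\rceil+1}.
\]
In the sum-variant it is the minimum of an explicit function of one quantile and $k$ ranks. As $m$ grows, this minimum tends to $2+1/k$ for odd $k$ and to $1+\sqrt{1+2/k}$ for even $k$. The lower bounds hold even for mechanisms that treat different groups or agents differently.

Third, for every $k\geq 2$, we give universally strategyproof randomized mechanisms with ratio $2-1/k$ in the sum-variant and $k+1/2$ in the max-variant, and show that no randomized algorithm does better (Section~\ref{sec:randomized}).

\renewcommand{\arraystretch}{1.3}
\begin{table}[t]
\centering
\begin{tabular}{c|c|c|c}
 & \multicolumn{2}{c|}{Deterministic, $k\geq 3$} & Randomized, $k\geq 2$\\
 & \citet{DKV26} & This paper & This paper\\ \hline
Sum-variant & $[3-2/k,\ 3+2/k]$ & $3-2/k$ & $2-1/k$\\ \hline
Max-variant & $[2k,\ 2(k+1)]$ & $2k$ & $k+1/2$\\ \hline
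\end{tabular}
\caption{The best approximation ratio of strategyproof mechanisms, in the worst case over the number of groups. All entries in the last two columns are tight.}
\label{tab:overview}
\end{table}

Our upper bounds charge the social cost to the cuts of the line. For mechanisms based on order statistics, this gives one inequality per facility and shows how to choose the ranks. Our lower bounds for a given $m$ use a converse: on suitable instances supported on two points, strategyproofness forces an arbitrary mechanism to make the same mistakes as one based on order statistics.

\subsection{Related Work}
Approximate mechanism design without money began with the facility location problems of \citet{PT13}; \citet{survey} survey the area. The strategyproofness of order statistics goes back to \citet{Moulin80}, and \citet{SBS13} studied percentile mechanisms for several facilities. The centralized agent-constrained problem is due to \citet{DLV25}. For deterministic mechanisms and $k$ facilities, they proved bounds of $2-1/k$ and $2$ in the sum-variant and a tight bound of $k+1$ in the max-variant. They also settled the randomized case for $k=2$.

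Distributed location of a single facility was studied by \citet{FV21} and \citet{FKVZ23}. \citet{XLFV26} consider two facilities with max-variant costs, but with fixed candidate sites and two representatives per group. Randomized two-phase rules have been analyzed in distributed single-winner voting~\citep{FV23,AKNPS25}. These results concern models different from ours.

The closest work is that of \citet{DKV26}. Besides the intervals in Table~\ref{tab:overview}, they proved tight deterministic bounds of $1+\sqrt2$ (sum) and $9/2$ (max) for $k=2$. We build on their paper in three ways. Our deterministic class extends their two-facility class, including the idea of tuning the local quantile to $m$. The instance in Theorems~\ref{thm:det-lower} and~\ref{thm:rand-lower} is theirs. Lemma~\ref{lem:max-structure} extends to all $k$ and $m$ the sequence of deviations in their $9/2$ lower bound.

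We also use some standard tools. These are the decomposition of a line metric into cuts~\citep{DL97}, and the fact that agents with a common position cannot gain from a joint deviation~\citep{LSWZ10}. Random percentiles appear in the work of \citet{FFG16}. Sampling a few points and discarding the extremes is related to the triadic consensus of \citet{GL12}.

\section{The Model}\label{sec:model}
We use the model of \citet{DKV26}, and write $[k]=\{1,\dots,k\}$. An instance $I=(\bx,G,k)$ specifies a position $x_i\in\mathbb{R}$ for each agent $i$, a partition $G$ of the agents into $m$ nonempty groups, and a number $k$ of facilities, where $2\leq k\leq m$. Group $g$ has $n_g$ members, each of {\em weight} $1/(mn_g)$, so the weights add up to $1$. A {\em solution} $\by=(y_1,\dots,y_k)$ consists of the positions of $k$ different agents; these positions may coincide. The cost of $\by$ at a point $x$ is
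\begin{itemize}
\item {\bf (sum-variant)} $\cost(x,\by)=\sum_{j\in[k]}|x-y_j|$;
\item {\bf (max-variant)} $\cost(x,\by)=\max_{j\in[k]}|x-y_j|$.
\end{itemize}
The {\em social cost} is
\[
\SC(\by)=\frac1m\sum_{g\in G}\frac1{n_g}\sum_{i\in g}\cost(x_i,\by).
\]

An algorithm, or {\em mechanism}, has two phases.
\begin{itemize}
\item Phase 1: Using the reports of group $g$ and no others, it selects one of them as the {\em representative} $r_g$.
\item Phase 2: Using $(r_g)_{g\in G}$ and no other reports, it opens the facilities at the representatives of $k$ different groups. We denote this solution by $\bw$.
\end{itemize}
The partition $G$ and the number $k$ are public, and both phases may depend on them. In particular, Phase 1 may depend on $m$, as it does in the two-facility mechanisms of \citet{DKV26}.

The {\em approximation ratio} is the supremum of $\SC(\bw)/\min_{\by}\SC(\by)$ over the instances with $k$ facilities. The minimum ranges over all solutions, whether or not they consist of representatives. We disregard instances in which all agents coincide, since all costs are then zero. A mechanism is {\em strategyproof} if no agent $i$ can decrease $\cost(x_i,\bw)$ by changing her report from $x_i$ to another point, whatever the other reports are.

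A {\em randomized} mechanism may use randomness in both phases, and its ratio is defined with $\E[\SC(\bw)]$ in the numerator. It is {\em universally strategyproof} if it is strategyproof for every fixed outcome of its random choices. This implies strategyproofness in expectation.

\section{A Class of Strategyproof Mechanisms for $k$ Facilities}\label{sec:class}
A {\em rank vector} is a sequence of integers $\ba=(a_1,\dots,a_k)$ with $1\leq a_1<\dots<a_k\leq m$. Given $\ba$ and $\theta\in(0,1)$, mechanism $\Q(\theta,\ba)$ represents each group by its $\theta$-quantile and opens the facilities at the representatives of ranks $a_1,\dots,a_k$; see Mechanism~\ref{mech:Q}. Ranks are always counted with multiplicity.

\begin{algorithm}[h]
\caption{$\Q(\theta,\ba)$}\label{mech:Q}
{\bf Input:} Instance $(\bx,G,k)$, quantile $\theta\in(0,1)$, rank vector $\ba$\;
{\bf Output:} Solution $\bw=(w_1,\dots,w_k)$\;
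\For{$g\in G$}{$r_g\gets$ the $\lceil\theta n_g\rceil$-th smallest report in $g$\;}
\For{$j\in[k]$}{$w_j\gets$ the $a_j$-th smallest entry of $(r_g)_{g\in G}$\;}
\end{algorithm}

We prove strategyproofness in a form that also covers our randomized mechanisms.

\begin{theorem}\label{thm:sp}
Mechanism $\Q(\theta,\ba)$ is strategyproof in both variants. It remains so if each group $g$ uses its own fixed quantile $\theta_g\in(0,1)$, and the ranks are taken among the representatives of a fixed subset of the groups.
\end{theorem}

\begin{proof}
For a threshold $t$, let $S_t$ be the set of agents who report at most $t$. We have $r_g\leq t$ exactly when $|S_t\cap g|\geq\lceil\theta_g n_g\rceil$, and $w_j\leq t$ exactly when at least $a_j$ of the relevant representatives are at most $t$. Hence, whether $w_j\leq t$ depends only on $S_t$, and the inequality is preserved when $S_t$ grows. Fix an agent $i$. Let $w_j$ and $w_j'$ be the locations of facility $j$ when she is truthful and when she misreports.

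\step{Case 1: $x_i<w_j$.} For every $t\in[x_i,w_j)$, the misreport can only shrink $S_t$, so $w_j'>t$. Thus $w_j'\geq w_j$.

\step{Case 2: $x_i>w_j$.} For $t=w_j$, the misreport can only enlarge $S_t$, so $w_j'\leq w_j$.

\medskip\noindent
In both cases, and trivially if $x_i=w_j$, we get $|x_i-w_j'|\geq|x_i-w_j|$. This holds for all $j$, so neither cost decreases.
\end{proof}

To bound the social cost, let $T=[\min_i x_i,\max_i x_i)$. Each $t\in T$ defines a {\em cut} with sides $(-\infty,t]$ and $(t,\infty)$. The {\em light side} is the one with less agent weight, or the left one in case of a tie. Let $\phi=\phi(t)\in(0,1/2]$ be its weight, and let $J=J(t)$ be the number of facilities of the solution under consideration that lie on it. Both are step functions of $t$.

\begin{lemma}\label{lem:cuts}
Let $c\geq 0$, and let $\bw$ be a possibly random solution for an instance.
\begin{itemize}
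\item In the sum-variant, if $\E[J](1-2\phi)\leq c\phi$ at every cut, then $\E[\SC(\bw)]\leq(1+c/k)\min_\by\SC(\by)$.
\item In the max-variant, if $\Pr[J\geq1](1-\phi)\leq c\phi$ at every cut, then $\E[\SC(\bw)]\leq(1+c)\min_\by\SC(\by)$.
\end{itemize}
\end{lemma}

\begin{proof}
The distance between two agent positions is the length of the set of cuts that separate them. A cut separates a facility from weight $1-\phi$ if the facility is on the light side, and from weight $\phi$ otherwise. In the sum-variant, every solution $\by$ therefore satisfies
\[
\SC(\by)=\int_T\big(k\phi+J(1-2\phi)\big)\,dt\ \geq\ k\int_T\phi\,dt.
\]
In the max-variant, the cost of an agent is at least her distance to $y_1$, and at most the length of the set of cuts that separate her from some facility. The agents whom a cut separates from some facility have weight $\phi$ if $J=0$, and at most $1$ otherwise. Hence,
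\[
\int_T\phi\,dt\ \leq\ \SC(\by)\ \leq\ \int_T\big(\phi+\mathbf{1}[J\geq1](1-\phi)\big)\,dt.
\]
Both claims follow by taking expectations for $\bw$ and applying the lower bounds to an optimal solution.
\end{proof}

For $j\in[k]$, let $b_j=m+1-a_{k+1-j}$. This is the rank, counted from the right, of the $j$-th facility from the right. Define
\begin{equation}\label{eq:q}
q_j=\frac{\min\{\theta a_j,\ (1-\theta)b_j\}}{m},
\end{equation}
and note that $0<q_j\leq1/2$. Finally, let
\[
\Phi^{\sumv}(\theta,\ba)=1+\max_{j\in[k]}\frac jk\left(\frac1{q_j}-2\right)
\qquad\text{and}\qquad
\Phi^{\maxv}(\theta,\ba)=\frac1{q_1}.
\]

\begin{theorem}\label{thm:general}
On instances with $m$ groups, the approximation ratio of $\Q(\theta,\ba)$ is at most $\Phi^{\sumv}(\theta,\ba)$ in the sum-variant and at most $\Phi^{\maxv}(\theta,\ba)$ in the max-variant.
\end{theorem}

\begin{proof}
Fix a cut $t$. By the definition of $r_g$,
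\begin{equation}\label{eq:quantile}
r_g\leq t\iff\frac{|\{i\in g:x_i\leq t\}|}{n_g}\geq\theta,
\qquad
r_g>t\iff\frac{|\{i\in g:x_i>t\}|}{n_g}>1-\theta.
\end{equation}
Suppose that $J=j\geq1$. If the light side is the left one, it contains at least $a_j$ representatives, so $\phi\geq\theta a_j/m$. Otherwise it contains at least $b_j$ representatives, so $\phi\geq(1-\theta)b_j/m$. Either way, $\phi\geq q_j\geq q_1$. Consequently,
\[
J(1-2\phi)\leq j\left(\frac1{q_j}-2\right)\phi
\qquad\text{and}\qquad
1-\phi\leq\left(\frac1{q_1}-1\right)\phi.
\]
Cuts with $J=0$ satisfy the conditions of Lemma~\ref{lem:cuts} for every $c\geq0$. The lemma thus applies with $c=k(\Phi^{\sumv}-1)$ and $c=\Phi^{\maxv}-1$, respectively.
\end{proof}

\section{Tight Deterministic Bounds for $k\geq3$ Facilities}\label{sec:deterministic}
We now choose parameters that serve both variants at once. For $m\neq k+1$, the groups use their medians, $k-2$ facilities go to central representatives, and the other two go near the quantiles $1/k$ and $1-1/k$. For $m=k+1$, we discard the rightmost representative and compensate by moving the local quantile to the right.

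\begin{theorem}\label{thm:main}
For every $k\geq3$, there is a deterministic mechanism that is strategyproof in both variants and has approximation ratio at most $3-2/k$ in the sum-variant and at most $2k$ in the max-variant.
\end{theorem}

\begin{proof}
We run $\Q(\theta,\ba)$ with parameters that depend only on $k$ and $m$, so strategyproofness follows from Theorem~\ref{thm:sp}. It suffices to ensure that
\begin{equation}\label{eq:target}
q_j\geq\frac{j}{2(k-1+j)}\qquad\text{for all }j\in[k].
\end{equation}
Indeed, \eqref{eq:target} gives $j(1/q_j-2)\leq2k-2$ for all $j$, as well as $1/q_1\leq2k$. Theorem~\ref{thm:general} then yields both bounds.

\step{Case 1: $m\neq k+1$.} Let $d=\lfloor(m-k)/2\rfloor$, and set $\theta=1/2$ and
\[
a_1=\left\lceil\frac mk\right\rceil,\qquad a_j=d+j\quad(2\leq j\leq k-1),\qquad a_k=m+1-\left\lceil\frac mk\right\rceil.
\]
We first check that $\ba$ is a rank vector. We have $m-k\leq kd$: this is trivial for $m=k$, while for $m\geq k+2$ we have $d\geq1$ and $m-k\leq2d+1\leq kd$. Hence $1\leq a_1\leq d+1<a_2$, and $m\geq a_k\geq m-d\geq d+k>a_{k-1}$.

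Since $\theta=1/2$, condition \eqref{eq:target} says that $\min\{a_j,b_j\}\geq jm/(k-1+j)$.
\begin{itemize}
\item For $j=1$, we have $a_1=b_1\geq m/k$.
\item For $j=k$, we have $a_k=b_k>(k-1)m/k\geq km/(2k-1)$, because $(k-1)(2k-1)-k^2=k^2-3k+1>0$.
\item For $2\leq j\leq k-1$, we have $b_j=m-k-d+j\geq d+j=a_j$. Using $m\leq k+2d+1$,
\[
(d+j)(k-1+j)-jm\ \geq\ d(k-1-j)+j(j-2)\ \geq\ 0.
\]
\end{itemize}

\step{Case 2: $m=k+1$.} Set $\theta=\frac{k+1}{2k}$ and $a_j=j$, so that $b_j=j+1$. Then
\[
\frac{\theta a_j}{m}=\frac{j}{2k}\geq\frac{j}{2(k-1+j)}
\qquad\text{and}\qquad
\frac{(1-\theta)b_j}{m}=\frac{(k-1)(j+1)}{2k(k+1)}.
\]
The second quantity is also at least $\frac{j}{2(k-1+j)}$, since for every integer $j$,
\[
(k-1)(j+1)(k-1+j)-jk(k+1)=2(j-1)(j-2)+(k-3)\big((j-1)^2+k\big)\geq0.
\]
This proves \eqref{eq:target}.
\end{proof}

The matching lower bounds are known. We include the short argument, as we will use it again in Section~\ref{sec:randomized}.

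\begin{theorem}[{\citealp[Theorems 6.2 and 6.4]{DKV26}}]\label{thm:det-lower}
Every deterministic algorithm has approximation ratio at least $3-2/k$ in the sum-variant and at least $2k$ in the max-variant.
\end{theorem}

\begin{proof}
Take $k$ groups of two agents. The agents of the first group are at $0$ and $1$. Exchanging the roles of these points if necessary, assume that its representative is $0$, and put all other agents at $1$. As $m=k$, one facility is opened at $0$ and the rest at $1$. The social cost is $3/2-1/k$ in the sum-variant and $1$ in the max-variant. Opening all facilities at $1$ is feasible, and costs $1/2$ and $1/(2k)$, respectively.
\end{proof}

\section{Tight Strategyproof Bounds for Every Number of Groups}\label{sec:every-m}
The instance above has $m=k$, so it says nothing about other numbers of groups. For $m\geq k\geq2$, let $\rho^{\sumv}(k,m)$ and $\rho^{\maxv}(k,m)$ be the infimum, over the deterministic mechanisms that are strategyproof in the respective variant, of the approximation ratio on instances with $m$ groups. We show that both are attained by mechanisms $\Q(\theta,\ba)$.

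Suppose that the groups have been fixed and numbered $1,\dots,m$. For $u<v$ and $0\leq\ell\leq m$, let $P_\ell(u,v)$ be the profile in which all agents of the first $\ell$ groups are at $u$ and all others are at $v$. We abbreviate $P_\ell=P_\ell(0,1)$. We need two lemmas in both variants. The first is the standard observation on joint deviations~\citep{LSWZ10}.

\begin{lemma}\label{lem:joint}
Suppose that some agents at a point $x$ all move to $x'$, and that the solution of a strategyproof mechanism changes from $\bw$ to $\bw'$. Then $\cost(x,\bw)\leq\cost(x,\bw')$.
\end{lemma}

\begin{proof}
Move the agents one at a time. Each is at $x$ just before her move, so by strategyproofness no move decreases the cost at $x$.
\end{proof}

The second lemma shows that, whatever Phase 1 does, the weights in \eqref{eq:q} are essentially enough to produce the corresponding representatives.

\begin{lemma}\label{lem:hard}
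Fix a deterministic algorithm and $m$ groups of size $s\geq4$, and let $\eta=1+1/s$. There are a numbering of the groups and a number $\theta\in(0,1)$ with the following property. For every rank vector $\ba$ and every $j\in[k]$, there are a profile with positions in $\{0,1\}$ and a point $u\in\{0,1\}$ such that:
\begin{itemize}
\item[(i)] either $u=0$ and the solution is the same as for $P_{a_j}$, or $u=1$ and it is the same as for $P_{m-b_j}$;
\item[(ii)] the weight $\omega$ of the agents at $u$ satisfies $0<\omega\leq\eta q_j$;
\item[(iii)] at least $k$ agents are at $1-u$.
\end{itemize}
\end{lemma}

\begin{proof}
Order the members of each group $g$ arbitrarily. Let $h_g$ be the least $h$ such that $r_g=0$ when the first $h$ members report $0$ and the others report $1$. Since the representative is one of the reports, $1\leq h_g\leq s$. Number the groups so that $h_1\leq\dots\leq h_m$, and let
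\[
\theta=\frac{h_1+\dots+h_m}{m(s+1)}\in(0,1).
\]

\step{Case 1: $q_j=\theta a_j/m$.} Let $u=0$. In each group $g\leq a_j$, put the first $h_g$ members at $0$. Put all remaining agents at $1$. Every group has the same representative as in $P_{a_j}$. The average of the $a_j$ smallest values $h_g$ is at most $\theta(s+1)$, so
\[
0<\omega=\frac1{ms}\sum_{g\leq a_j}h_g\leq\frac{\eta\theta a_j}{m}.
\]

\step{Case 2: $q_j=(1-\theta)b_j/m$.} Let $u=1$. In each group $g>m-b_j$, put the last $s+1-h_g$ members at $1$. Put all remaining agents at $0$. By the minimality of $h_g$, every group has the same representative as in $P_{m-b_j}$. The average of the $b_j$ largest values $h_g$ is at least $\theta(s+1)$, so
\[
0<\omega=\frac1{ms}\sum_{g>m-b_j}(s+1-h_g)\leq\frac{\eta(1-\theta)b_j}{m}.
\]

\medskip\noindent
Phase 2 sees only the representatives, so (i) and (ii) hold in both cases. Finally, $\omega\leq\eta/2\leq5/8$, and hence at least $3ms/8\geq k$ agents are at $1-u$.
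\end{proof}

\subsection{Sum-Variant}
In principle, several facilities could move when a single representative changes from $1$ to $0$. The next lemma shows that strategyproofness rules this out.

\begin{lemma}\label{lem:sum-structure}
Fix a deterministic mechanism that is strategyproof in the sum-variant, and any $m$ numbered groups. There is a rank vector $\ba$ such that, for every $j\in[k]$, the solution for $P_{a_j}$ has exactly $j$ facilities at $0$, and the solution for $P_{m-b_j}$ has exactly $j$ facilities at $1$.
\end{lemma}

\begin{proof}
We begin with a continuity property. Let a set of agents share a variable position $x$, with all other agents fixed. Let $\bw(x)$ be the solution and $C(x)=\cost(x,\bw(x))$. By Lemma~\ref{lem:joint},
\[
C(x)\leq\cost(x,\bw(x'))\leq C(x')+k|x-x'|\qquad\text{for all }x,x'.
\]
So $C$ is continuous on $\mathbb{R}$.

\step{Step 1: Two points.} Let $z_\ell(u,v)$ be the number of facilities at $u$ in the solution for $P_\ell(u,v)$. We claim that it does not depend on $u<v$. This is clear for $z_0=0$ and $z_m=k$. For $0<\ell<m$, the agents at $u$ have cost $(k-z_\ell(u,v))(v-u)$. Thus $z_\ell(u,v)$ is continuous in $u\in(-\infty,v)$ and, being an integer, is constant in $u$. The agents at $v$ have cost $z_\ell(u,v)(v-u)$, so it is likewise constant in $v\in(u,\infty)$. For two pairs $u<v$ and $u'<v'$, with $V=\max\{v,v'\}$, we get
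\[
z_\ell(u,v)=z_\ell(u,V)=z_\ell(u',V)=z_\ell(u',v').
\]
We write $z_\ell$ for this common value.

\step{Step 2: Three points.} We claim that $z_\ell-z_{\ell-1}\in\{0,1\}$ for all $\ell\in[m]$. A representative hosts at most one facility, so $z_1\leq1$ and $z_{m-1}\geq k-1$. This settles $\ell=1$ and $\ell=m$.

Let $1<\ell<m$. For $x,y\geq0$, put the first $\ell-1$ groups at $-x$, group $\ell$ at $0$, and the other groups at $y$. Let $\sigma(x,y)$ be the sum of the coordinates of the $k$ facilities. The agents at $-x$ have cost $\sigma(x,y)+kx$, and those at $y$ have cost $ky-\sigma(x,y)$. Hence $\sigma$ is continuous in each variable separately, including at $x=0$ and at $y=0$.

For $x,y>0$, let the {\em pattern} $(L,R)$ record the numbers of facilities at $-x$ and at $y$. Only one representative is at $0$, so
\[
L+R\in\{k-1,k\}\qquad\text{and}\qquad\sigma(x,y)=Ry-Lx.
\]
Two different integer pairs $(L,R)$ and $(L',R')$ with sums in $\{k-1,k\}$ cannot give the same value of $Ry-Lx$. Otherwise $(R-R')y=(L-L')x$, so $R-R'$ and $L-L'$ would be nonzero integers of the same sign, and the two sums would differ by at least $2$.

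Therefore, for fixed $y>0$, the set of $x>0$ with pattern $(L,R)$ is exactly $\{x>0:\sigma(x,y)=Ry-Lx\}$. This set is closed in $(0,\infty)$. Finitely many such sets partition the connected set $(0,\infty)$, so the pattern is constant in $x$. By the same argument it is constant in $y$. Thus one pattern $(L,R)$ is used for all $x,y>0$.

The profile for $(x,y)=(0,1)$ is $P_\ell(0,1)$, and the profile for $(x,y)=(1,0)$ is $P_{\ell-1}(-1,0)$. By continuity and Step 1,
\[
R=\sigma(0,1)=k-z_\ell\qquad\text{and}\qquad-L=\sigma(1,0)=-z_{\ell-1}.
\]
So $z_\ell-z_{\ell-1}=k-L-R\in\{0,1\}$, as claimed.

\step{Step 3: The ranks.} The sequence $z_0,\dots,z_m$ climbs from $0$ to $k$ in steps of $0$ or $1$. Hence $a_j=\min\{\ell:z_\ell=j\}$ defines a rank vector with $z_{a_j}=j$ and $z_{a_j-1}=j-1$. Since $m-b_j=a_{k+1-j}-1$, the solution for $P_{m-b_j}$ has $k-j$ facilities at $0$ and $j$ at $1$.
\end{proof}

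\begin{theorem}\label{thm:sum-exact}
For all $m\geq k\geq2$,
\[
\rho^{\sumv}(k,m)=\min_{\theta,\ba}\Phi^{\sumv}(\theta,\ba),
\]
where the minimum is over $\theta\in(0,1)$ and rank vectors $\ba$.
\end{theorem}

\begin{proof}
There are finitely many rank vectors. For each of them, $\Phi^{\sumv}$ is continuous in $\theta$ and tends to infinity at both ends of $(0,1)$. So the minimum exists; call it $\Phi^*$. Theorems~\ref{thm:sp} and~\ref{thm:general} give $\rho^{\sumv}(k,m)\leq\Phi^*$.

Conversely, consider a deterministic strategyproof mechanism with ratio $\rho$ on instances with $m$ groups, and fix a group size $s\geq4$. Take the numbering and $\theta$ from Lemma~\ref{lem:hard}, and then the rank vector $\ba$ from Lemma~\ref{lem:sum-structure}. Let $j$ attain the maximum in $\Phi^{\sumv}(\theta,\ba)$. In the profile that Lemma~\ref{lem:hard} provides for $\ba$ and $j$, exactly $j$ facilities are opened at $u$, for a social cost of $j(1-\omega)+(k-j)\omega$. Opening all facilities at $1-u$ is feasible and costs $k\omega$. Therefore,
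\[
\rho+1\ \geq\ 2-\frac{2j}k+\frac{j}{k\omega}\ \geq\ \frac1\eta\left(2-\frac{2j}k+\frac{j}{kq_j}\right)\ =\ \frac{\Phi^{\sumv}(\theta,\ba)+1}{\eta}\ \geq\ \frac{\Phi^*+1}{1+1/s}.
\]
Letting $s\to\infty$ gives $\rho\geq\Phi^*$.
\end{proof}

For many groups, the minimum takes a simple form. When $k=2$, the limit below is the constant $1+\sqrt2$ of \citet{DKV26}.

\begin{corollary}\label{cor:limit}
As $m\to\infty$, $\rho^{\sumv}(k,m)$ tends to $2+1/k$ if $k$ is odd, and to $1+\sqrt{1+2/k}$ if $k$ is even.
\end{corollary}

\begin{proof}
Let $c^*=2\max_{j\in[k]}\sqrt{j(k+1-j)}$, so that the claimed limit is $1+c^*/k$. For $c\geq0$, we have $\Phi^{\sumv}(\theta,\ba)\leq1+c/k$ if and only if $q_j\geq j/(c+2j)$ for all $j$.

For the upper bound, let $\theta=1/2$ and $a_j=\lceil2jm/(c^*+2j)\rceil$. The fractions $2j/(c^*+2j)$ lie in $(0,1)$ and increase strictly, so $\ba$ is a rank vector for large $m$. With $i=k+1-j$, the inequality $(c^*)^2\geq4ij$ gives
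\[
b_j=m+1-a_i>\frac{c^*m}{c^*+2i}\geq\frac{2jm}{c^*+2j}.
\]
Thus $q_j\geq j/(c^*+2j)$ for all $j$, and $\rho^{\sumv}(k,m)\leq1+c^*/k$.

For the lower bound, write $\rho^{\sumv}(k,m)=1+c_m/k$ and take optimal $\theta$ and $\ba$. For every $j$,
\[
a_j+b_j\geq mq_j\left(\frac1\theta+\frac1{1-\theta}\right)\geq\frac{4jm}{c_m+2j}.
\]
Now let $i=\lfloor(k+1)/2\rfloor$ and $j=k+1-i$. Since $a_i+b_j=a_j+b_i=m+1$, adding the inequalities for $i$ and $j$ gives
\[
\frac{2i}{c_m+2i}+\frac{2j}{c_m+2j}\leq1+\frac1m.
\]
The left side is strictly decreasing in $c_m$ and equals $1$ at $2\sqrt{ij}=c^*$. Hence $\liminf_m c_m\geq c^*$.
\end{proof}

\subsection{Max-Variant}
Here the costs on a two-point profile depend only on which points receive a facility, so a weaker structural property suffices.

\begin{lemma}\label{lem:max-structure}
Fix a deterministic mechanism that is strategyproof in the max-variant, and any $m$ numbered groups. There is a rank vector $\ba$ such that the solutions for $P_{a_1}$ and for $P_{m-b_1}$ each contain both $0$ and $1$.
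\end{lemma}

\begin{proof}
We use the following fact.
\begin{itemize}
\item[$(*)$] Suppose that all agents are in $\{u,v,v'\}$, where $|v-v'|<|v-u|$, and that the solution contains $u$. If the agents at $v$ move to $v'$, the solution still contains $u$.
\end{itemize}
Indeed, otherwise the cost at $v$ would drop from $|v-u|$ to at most $|v-v'|$, contradicting Lemma~\ref{lem:joint}.

Let $\ell$ be the least index such that the solution for $P_\ell$ contains $0$. Then $1\leq\ell\leq m-k+1$, because $P_{m-k+1}$ has only $k-1$ representatives at $1$. Let $\ba=(\ell,\ell+1,\dots,\ell+k-1)$, so that $a_1=\ell$ and $m-b_1=\ell+k-2$.

Put the first $\ell-1$ groups at $0$, the next $k-1$ groups at $2/3$, and the others at $1$. If the solution contained $0$, then $(*)$ with $(u,v,v')=(0,2/3,1)$ would show that the solution for $P_{\ell-1}$ contains $0$, contrary to the choice of $\ell$. As only $k-1$ representatives are at $2/3$, the solution must contain $1$. Now apply $(*)$ three times, with $(u,v,v')$ equal to
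\[
(1,\,0,\,2/3),\qquad(1,\,2/3,\,2/5),\qquad(1,\,2/5,\,0).
\]
The profile becomes $P_{\ell+k-2}(2/3,1)$, then $P_{\ell+k-2}(2/5,1)$, and finally $P_{\ell+k-2}$. So the solution for $P_{\ell+k-2}$ contains $1$.

If $k=2$, we are done. Otherwise, $P_{\ell+k-2}$ is obtained from $P_\ell$ by moving $k-2$ groups from $1$ to $0$. The solution for $P_\ell$ has cost $1$ at the point $1$. By Lemma~\ref{lem:joint}, so does the solution for $P_{\ell+k-2}$, which therefore contains $0$. The reverse move shows in the same way that the solution for $P_\ell$ contains $1$.
\end{proof}

\begin{theorem}\label{thm:max-exact}
For all $m\geq k\geq2$,
\[
\rho^{\maxv}(k,m)=\min_{\theta,\ba}\Phi^{\maxv}(\theta,\ba)=\frac{m}{\lfloor(m-k)/2\rfloor+1}+\frac{m}{\lceil(m-k)/2\rceil+1}.
\]
\end{theorem}

\begin{proof}
For fixed $\ba$, the function $\Phi^{\maxv}=m/\min\{\theta a_1,(1-\theta)b_1\}$ is minimized at $\theta=b_1/(a_1+b_1)$, where it equals $m/a_1+m/b_1$. The pairs $(a_1,b_1)$ that arise from rank vectors are the pairs of positive integers with $a_1+b_1\leq m-k+2$. By monotonicity and convexity of $1/x$, the best pair splits $m-k+2$ as evenly as possible. This proves the second equality; call the common value $\Phi^*$. Theorems~\ref{thm:sp} and~\ref{thm:general} give $\rho^{\maxv}(k,m)\leq\Phi^*$.

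Conversely, fix a deterministic strategyproof mechanism and a group size $s\geq4$. Take the numbering and $\theta$ from Lemma~\ref{lem:hard}, and then $\ba$ from Lemma~\ref{lem:max-structure}. In the profile that Lemma~\ref{lem:hard} provides for $\ba$ and $j=1$, both points receive a facility, so the social cost is $1$. Opening all facilities at $1-u$ is feasible and costs $\omega\leq\eta q_1$. The ratio is therefore at least $1/(\eta q_1)\geq\Phi^*/(1+1/s)$. Letting $s\to\infty$ completes the proof.
\end{proof}

\section{Tight Randomized Bounds for $k\geq2$ Facilities}\label{sec:randomized}
In the mechanisms of this section, each group $g$ independently draws a quantile $\theta_g$ and is represented by its $\lceil\theta_g n_g\rceil$-th smallest report. We use two distributions:
\begin{itemize}
\item {\em uniform quantiles}, where $\theta_g$ is uniform on $(0,1)$, so that $r_g$ is the report of a random member;
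\item {\em $\gamma$-trimmed quantiles}, for $\gamma\geq2$, where $\theta_g$ is uniform on $\big[\frac1{2\gamma},1-\frac1{2\gamma}\big]$.
\end{itemize}
Phase 2 uses ranks, and possibly a subset of the groups, that are drawn independently of the reports and the quantiles. By Theorem~\ref{thm:sp}, every such mechanism is universally strategyproof.

Fix a cut. Let $\alpha_g$ be the fraction of group $g$ on the light side, and let $\mu=\sum_g\alpha_g=m\phi\in(0,m/2]$. Let $p_g$ be the probability that $r_g$ is on the light side, and let $A$ be the number of representatives on that side. Both distributions are symmetric about $1/2$, so \eqref{eq:quantile} gives $p_g=\Pr[\theta_g\leq\alpha_g]$, whichever side is light. In particular, $p_g=\alpha_g$ for uniform quantiles. Let $\nu$ be the number of groups with $p_g>0$, and note that $J\leq A\leq\nu$ with probability $1$.

\begin{lemma}\label{lem:trim}
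For $\gamma$-trimmed quantiles with $\gamma\geq m$, every cut with $\nu\geq1$ satisfies
\[
\E[A]\,(\gamma-2\mu)\ \leq\ \frac{(\gamma-\sqrt\nu)^2}{\gamma-1}\,\mu\ \leq\ (\gamma-1)\mu.
\]
\end{lemma}

\begin{proof}
If $p_g>0$, then $p_g\leq(\gamma\alpha_g-1/2)/(\gamma-1)$. Summing over these $\nu$ groups gives $\E[A]\leq(\gamma\mu-\nu/2)/(\gamma-1)$. We have $\gamma-2\mu\geq0$, and by the AM--GM inequality,
\[
\left(\gamma\mu-\frac\nu2\right)(\gamma-2\mu)=\mu\left(\gamma^2+\nu-2\gamma\mu-\frac{\gamma\nu}{2\mu}\right)\leq\mu\left(\gamma^2+\nu-2\gamma\sqrt\nu\right).
\]
This proves the first inequality. The second holds since $1\leq\sqrt\nu\leq\gamma$.
\end{proof}

If $\nu=0$, then $J=0$ with probability $1$ and the conditions of Lemma~\ref{lem:cuts} hold trivially. We therefore assume below that $\nu\geq1$.

\subsection{Sum-Variant}
Mechanism~\ref{mech:Rsum} guards against extreme positions in two ways. When there are few groups, it trims them within the groups. When there are at least two more groups than facilities, it discards them in Phase 2.

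\begin{algorithm}[h]
\caption{$\mathcal{R}^{\sumv}$}\label{mech:Rsum}
{\bf Input:} Instance $(\bx,G,k)$\;
{\bf Output:} Random solution $\bw$\;
\uIf{$m=k$}{use $m$-trimmed quantiles and keep all representatives\;}
\uElseIf{$m=k+1$}{use $m$-trimmed quantiles\;
discard a leftmost or a rightmost representative, each with probability $1/2$\;}
\Else{use uniform quantiles\;
keep the representatives of a uniformly random set of $k+2$ groups\;
among these, discard one leftmost and one rightmost\;}
$\bw\gets$ the $k$ remaining representatives\;
\end{algorithm}

\begin{theorem}\label{thm:rand-sum}
In the sum-variant, for every $k\geq2$, the universally strategyproof mechanism $\mathcal{R}^{\sumv}$ has approximation ratio at most $2-1/k$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cuts}, it suffices to show that every cut satisfies
\begin{equation}\label{eq:rand-goal}
\E[J](1-2\phi)\leq(k-1)\phi,\qquad\text{or equivalently}\qquad\E[J](m-2\mu)\leq(k-1)\mu.
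\end{equation}

\step{Case 1: $m=k$.} Here $J=A$, and \eqref{eq:rand-goal} is Lemma~\ref{lem:trim} with $\gamma=k$.

\step{Case 2: $m=k+1$.} If $A\geq1$, the discarded representative is on the light side with probability at least $1/2$. So for $1\leq A\leq\nu$ we have $\E[J\mid A]\leq A-\frac12\leq(1-\frac1{2\nu})A$, while $J=0$ if $A=0$. Lemma~\ref{lem:trim} with $\gamma=k+1$ gives
\[
\E[J](m-2\mu)\leq\frac{B_\nu}{k}\,\mu,\qquad\text{where}\quad B_\nu=\left(1-\frac1{2\nu}\right)(k+1-\sqrt\nu)^2.
\]
It remains to check that $B_\nu\leq k(k-1)$ for $k\geq2$.
\begin{itemize}
\item For $\nu=1$, we have $B_1=k^2/2\leq k(k-1)$.
\item For $\nu=2$, we have $B_2\leq\frac34(k-\frac25)^2$, so $k(k-1)-B_2\geq\frac{k^2}4-\frac{2k}5-\frac3{25}$. The last expression equals $2/25$ at $k=2$ and is increasing for $k\geq2$.
\item For $3\leq\nu\leq k+1$, we have $B_\nu\leq(k-\frac23)^2=k(k-1)-\frac k3+\frac49\leq k(k-1)$.
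\end{itemize}

\step{Case 3: $m\geq k+2$.} Let $X$ be the number of the $k+2$ sampled representatives that are on the light side, and let $\lambda=\E[X]=(k+2)\phi$. By the Cauchy--Schwarz inequality, the sum over ordered pairs satisfies $\sum_{g\neq g'}\alpha_g\alpha_{g'}\leq\mu^2(1-1/m)=m(m-1)\phi^2$. Hence, by independence,
\[
\E[X(X-1)]=\frac{(k+2)(k+1)}{m(m-1)}\sum_{g\neq g'}\alpha_g\alpha_{g'}\leq\lambda^2.
\]
Both extremes are discarded, so $J\leq\max\{X-1,0\}\leq\min\{X,X(X-1)/2\}$. Thus $\E[J]\leq\min\{\lambda,\lambda^2/2\}$. Multiplied by $k+2$, the first form of \eqref{eq:rand-goal} reads $\E[J](k+2-2\lambda)\leq(k-1)\lambda$, where $k+2-2\lambda\geq0$. If $\lambda\geq2$, the left side is at most $(k-2)\lambda$. If $\lambda<2$, it is at most
\[
\frac{\lambda^2}2(k+2-2\lambda)=\lambda\left(\lambda(2-\lambda)+(k-2)\frac\lambda2\right)\leq\lambda\big(1+(k-2)\big).
\]
So \eqref{eq:rand-goal} holds in all cases.
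\end{proof}

\subsection{Max-Variant}
For the max-variant, Mechanism~\ref{mech:Rmax} trims half as much when $m=k$, and otherwise uses a random block of consecutive representatives.

\begin{algorithm}[h]
\caption{$\mathcal{R}^{\maxv}$}\label{mech:Rmax}
{\bf Input:} Instance $(\bx,G,k)$\;
{\bf Output:} Random solution $\bw$\;
\eIf{$m=k$}{use $2k$-trimmed quantiles\;}{use uniform quantiles\;}
draw $\ell$ uniformly from $[m-k+1]$\;
$\bw\gets$ the representatives of ranks $\ell,\ell+1,\dots,\ell+k-1$\;
\end{algorithm}

\begin{theorem}\label{thm:rand-max}
In the max-variant, for every $k\geq2$, the universally strategyproof mechanism $\mathcal{R}^{\maxv}$ has approximation ratio at most $k+1/2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cuts}, it suffices to show that $\Pr[J\geq1](1-\phi)\leq(k-\frac12)\phi$ at every cut.

\step{Case 1: $m=k$.} We have $\Pr[J\geq1]\leq\E[A]$. Lemma~\ref{lem:trim} with $\gamma=2k$ and $\mu=k\phi$ gives $\E[A]\cdot2k(1-\phi)\leq(2k-1)k\phi$. Dividing by $2k$ proves the claim.

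\step{Case 2: $m\geq k+1$.} Counted from the light side, the first rank of the block is $\ell$ or $m-k+2-\ell$. In either case it is uniform on $[m-k+1]$ and independent of $A$, and $J\geq1$ exactly when it is at most $A$. Therefore,
\[
\Pr[J\geq1]\leq\frac{\E[A]}{m-k+1}=\frac{m}{m-k+1}\,\phi\leq\frac{k+1}2\,\phi\leq\left(k-\frac12\right)\phi.\qedhere
\]
\end{proof}

We conclude by showing that neither of the two mechanisms can be improved, even if incentives are ignored.

\begin{theorem}\label{thm:rand-lower}
For every $k\geq2$, every randomized algorithm has approximation ratio at least $2-1/k$ in the sum-variant and at least $k+1/2$ in the max-variant.
\end{theorem}

\begin{proof}
Take $k$ groups of two agents, with the agents of the first group at $0$ and $1$. The distribution of its representative does not depend on the reports of the other groups. By symmetry, assume that it is $0$ with probability $p\geq1/2$, and put all other agents at $1$. With probability $p$, the outcome is the one in the proof of Theorem~\ref{thm:det-lower}, and otherwise all facilities are at $1$. The ratio is thus at least $1+p(2-2/k)\geq2-1/k$ in the sum-variant, and at least $1+p(2k-1)\geq k+1/2$ in the max-variant.
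\end{proof}

\section{Conclusion and Open Questions}\label{sec:conclusion}
Together with the two-facility results of \citet{DKV26}, our bounds determine the best approximation ratio of strategyproof mechanisms for every $k\geq2$, in both variants, with and without randomization. For $k\geq3$, randomization exactly halves the amount by which this ratio exceeds $1$. Among deterministic strategyproof mechanisms, one common quantile and $k$ fixed ranks are optimal for every number of groups.

Some finer questions remain. Our randomized bounds are tight in the worst case over $m$, but we do not know the best randomized ratio for a given $m>k$. The same question is open for deterministic algorithms without incentive constraints. There the answer can differ from ours: for $k=2$ and odd $m$, the algorithm of \citet[Theorem 5.1]{DKV26} has ratio at most $7/2$ in the max-variant, which is below the value in Theorem~\ref{thm:max-exact}. It would also be interesting to know whether order statistics remain optimal when an agent pays the distance to her $q$-th closest facility, and what can be achieved in metric spaces other than the line.

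\end{document}
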